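# Topological characteristic factors by doubling: a short proof of the Shao–Xu structure theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao and Xu proved that the pro-nilfactors of a minimal ℝ-flow are topological characteristic factors, up to almost one-to-one extensions. We give a short proof that uses no invariant measures, nilmanifolds or Szemerédi-type theorems. Its main step is a topological analogue of the Cauchy–Schwarz inequality. The proof lowers the order of the factor from $d$ to $d-1$. It also recovers their theorems on commuting actions and proves the saturation theorem they conjectured for commuting homeomorphisms.

## 1. Introduction

Throughout, an abelian group $G$ acts by homeomorphisms $T^g$ on a compact metric space $(X,\rho)$. The action is *transitive* if the pairs $(x,T^gx)$ are dense in $X^2$. Put $V_k=\{0,1\}^k\setminus\{\mathbf 0\}$. For $\omega\in\{0,1\}^k$ and $g\in G^k$, put $\omega\cdot g=\sum_i\omega_ig_i$.

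A pair $(x,y)$ belongs to $\mathbf{RP}^{[k]}$ if for every $\delta>0$ there are $x',y'\in X$ and $g\in G^k$ with
$$\rho(x,x')<\delta,\qquad \rho(y,y')<\delta,\qquad \rho(T^{\omega\cdot g}x',T^{\omega\cdot g}y')<\delta\quad(\omega\in V_k).\tag{1}$$
These relations decrease with $k$, and $\mathbf{RP}^{[0]}=X^2$. For minimal actions they are closed invariant equivalence relations [HKM, SY]. The *maximal $k$-step pro-nilfactor* is $X_k=X/\mathbf{RP}^{[k]}$ (for flows, see [SX, §5.1]). Also $X_\infty=X/\bigcap_k\mathbf{RP}^{[k]}$.

For a factor map $\pi:X\to Y$, write $R_\pi=\{(x,y):\pi x=\pi y\}$. A subset of $X^d$ is *$\pi$-saturated* if it is a union of fibres of $\pi\times\dots\times\pi$.

### Results

**Theorem A.** *Let $X$ be a minimal ℝ-flow, let $d\ge1$, and let $\pi:X\to Y$ be a factor map with $R_\pi\subset\mathbf{RP}^{[d-1]}$. There are minimal flows $X^*,Y^*$, almost one-to-one factor maps $\sigma:X^*\to X$ and $\tau:Y^*\to Y$, and an open factor map $\pi^*:X^*\to Y^*$ with $\pi\sigma=\tau\pi^*$, such that the following holds. For any distinct nonzero reals $\alpha_1,\dots,\alpha_d$, the set*
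$$\overline{\{(T^{\alpha_1t}\xi,\dots,T^{\alpha_dt}\xi):t\in\mathbb R\}}$$
*is $\pi^*$-saturated for all $\xi$ in a dense $G_\delta$ subset of $X^*$. If $\pi$ is open, then $X^*=X$, $Y^*=Y$ and $\pi^*=\pi$.*

The case $Y=X_d$ is the main theorem of Shao and Xu on flows [SX, Theorem 1.3]. Theorem A also allows $Y=X_{d-1}$.

The next statement contains their Theorems 1.1 and 1.2. For a homeomorphism $T$, let $N_d(T)$ be the closure of $\{(x,T^nx,\dots,T^{(d-1)n}x):x\in X,\ n\in\mathbb Z\}$. The cube spaces $\mathbf Q^{[d]}$ are recalled in §2.

**Theorem B.** *Let $d\geq1$.*

1. *Two commuting transitive actions of abelian groups on $X$ have the same $\mathbf Q^{[d]}$ and the same $\mathbf{RP}^{[d]}$.*
2. *Commuting minimal homeomorphisms $S,T$ satisfy $N_d(S)=N_d(T)$.*

**Theorem C.** *Let $G$ act minimally on $X$. Let $\phi_0=0,\phi_1,\dots,\phi_d$ be homomorphisms from an abelian group $\Lambda$ to $G$, and put $K_{ij}=(\phi_j-\phi_i)(\Lambda)$ for $i\ne j$. Suppose that either*

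- *(a) every $K_{ij}$ acts transitively, or*
- *(b) $d\ge2$ and every $K_{ij}$ has finite index in $G$.*

*Then Theorem A holds for this action, with $\phi_i(t)$, $t\in\Lambda$, in place of $\alpha_it$.*

Case (a) applies to commuting homeomorphisms $T_1,\dots,T_d$ for which all $T_i$ and all $T_iT_j^{-1}$ ($i\neq j$) are minimal. With $Y=X_\infty$ it gives the saturation statement of [SX, Conjecture 1]. Factor maps of minimal distal systems are open [Au], so in the distal case $X_{d-1}$ itself is characteristic, as predicted there. We claim no extremal property of this factor.

### Previous work

Glasner [G1] introduced topological characteristic factors. For minimal ℤ-systems, Glasner, Huang, Shao, Weiss and Ye [GHSWY] proved that $X_\infty$ is characteristic up to almost one-to-one extensions. They used the description of $\mathbf{RP}^{[d]}$ by sets of multiple recurrence from [HSY]. Ye and Yu [YY] lowered the factor to $X_{d-1}$.

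The proof for flows in [SX] uses:

- the Host–Kra–Ziegler structure theory;
- a continuous Bergelson–Host–Kra decomposition of correlation functions;
- a continuous Szemerédi theorem;
- a flow version of [HSY].

The proof of Theorem B(2) in [SX] uses [GHSWY] and Ziegler's description of orbit closures in nilmanifolds.

Álvarez [A1] obtained the factor $X_{d-1}$ for finitely generated abelian groups, again through recurrence sets and a nilsequence decomposition. In [A2, §3] he obtains $X_\infty$ for a transitive element of a minimal $\mathbb Z^k$-action, using the Furstenberg–Katznelson IP theorem. Saturation along cubes was studied in [CS, A1].

### What is new

The new ingredient is the doubling lemma, Lemma 4. Applied $d$ times, it reduces saturation of progressions to saturation of $d$-dimensional cubes, which follows quickly from (1). It replaces all the ergodic theory listed above. The lack of such a van der Corput-type tool is described as a main difficulty in [GHSWY, §1.3]. To my knowledge, the order $d-1$ for flows and Theorem C(a) are also new.

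The iteration is modelled on the Cauchy–Schwarz arguments of Gowers [Go], Green–Tao [GT] and Host [H]. The subgroups fixing one coordinate of a progression also appear in [GHSWY], and directional cubes appear in [DS].

Sections 2–4 prove Theorem A. The auxiliary facts there are known, but we include their proofs. Apart from general topology, the only input is the textbook theory of idempotents in enveloping semigroups, stated before Lemma 2. Section 5 proves Theorems B and C.

## 2. Patterns and two standard lemmas

For a finite set $J$, the group $G^J$ acts on $X^J$ by $bz=(T^{b_j}z_j)_{j\in J}$. Write $x^J$ for the constant point. A *pattern* is a subgroup $B\le G^J$ containing all constant vectors. Put
$$N(B)=\overline{\{bx^J:b\in B,\ x\in X\}}.$$
If $X$ is minimal, then $N(B)=\overline{Bx^J}$ for every $x$.

For subgroups $K_1,\dots,K_k\le G$, let $\mathbf Q(K_1,\dots,K_k)$ be $N(B)$ for the pattern
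$$B=\{(g_0+\omega\cdot g)_{\omega\in\{0,1\}^k}:g_0\in G,\ g\in K_1\times\dots\times K_k\}.$$
The usual cube space is $\mathbf Q^{[k]}=\mathbf Q(G,\dots,G)$. We always list the vertex $\mathbf 0$ first. The *face group* is $F_k=\{(\omega\cdot g)_{\omega\in V_k}:g\in G^k\}\le G^{V_k}$.

Let $r:Z\to M$ be a continuous surjection of compact metric spaces. Call $m\in M$ a *lifting point* if, whenever $r(z)=m$ and $m_n\to m$, there are $z_n\to z$ with $r(z_n)=m_n$. Equivalently, $r^{-1}$ is continuous at $m$ in the Hausdorff metric. The map $r$ is open exactly when every point is a lifting point.

The first lemma consists of two cases of the Kuratowski–Fort theorem on semicontinuous maps.

**Lemma 1.**

(a) *The lifting points of $r$ form a dense $G_\delta$ set.*

(b) *Let $F\le G^J$. For all $x$ in a dense $G_\delta$ subset of $X$, the following holds: if $x_n\to x$, $f_n\in F$ and $f_nx_n^J\to w$, then $w\in\overline{Fx^J}$.*

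*Proof.* The boundary of an open or closed set is nowhere dense, so Baire's theorem lets us avoid countably many such boundaries.

(a) Take $m$ outside the boundaries of the sets $r(\overline U)$, where $U$ runs through a countable base of $Z$. If $r(z)=m$ and $z\in U$, then $r(\overline U)$ is a neighbourhood of $m$. Hence $m$ is a lifting point. The continuity points of a map between metric spaces always form a $G_\delta$ set.

(b) Take $x$ outside the boundaries of the open sets $O_U=\{x':Fx'^J\cap U\ne\emptyset\}$, where $U$ runs through a countable base of $X^J$. If $w\in U$, then $x\in\overline{O_U}$, and so $x\in O_U$. ∎

Let $E$ be the enveloping semigroup of $X$, that is, the closure of $\{T^g\}$ in $X^X$. We use these standard facts [Au, Chapters 3 and 6]:

- Every nonempty closed subsemigroup of an enveloping semigroup contains an idempotent.
- $E$ has a minimal left ideal $\mathcal I$, and $uv=u$ for all idempotents $u,v\in\mathcal I$.
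- If $X$ is minimal, each $x\in X$ is fixed by an idempotent of $\mathcal I$.

The next argument is Glasner's [G2, Proposition 1.55]. For face groups see [SY, GGY].

**Lemma 2.** *Let $X$ be minimal, and let $B\le G^J$ be a pattern or a face group. Then $\overline{Bx^J}$ is $B$-minimal for every $x$.*

*Proof.* Choose an idempotent $u\in\mathcal I$ with $ux=x$. The closure $\Sigma$ of $B$ in $E^J$ is the enveloping semigroup of $(X^J,B)$. It contains $\mathbf u=(u,\dots,u)$. For a pattern this is clear. For $F_k$, the element $\mathbf u$ is the product over $i$ of the elements of $\Sigma$ equal to $u$ where $\omega_i=1$ and to the identity elsewhere.

Let $p\in\Sigma$. The closed semigroup $\Sigma p\mathbf u$ contains an idempotent $qp\mathbf u$ with $q\in\Sigma$. Its coordinates are idempotents of $\mathcal I$, so $\mathbf uqp\mathbf u=\mathbf u$. Hence $\mathbf uq(px^J)=x^J$. Thus every point of $\Sigma x^J=\overline{Bx^J}$ has $x^J$ in its orbit closure. ∎

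## 3. Doubling

In this section $X$ is minimal and $\pi:X\to Y$ is an **open** factor map.

A point $z$ of a set $N\subset X^J$ is *free at $j$* if replacing $z_j$ by any point of the same $\pi$-fibre gives a point of $N$. The set $N$ is *saturated at $j$* if all its points are free at $j$. A set saturated at every $j$ is $\pi$-saturated, since coordinates can be changed one at a time.

**Lemma 3.** *Let $B$ be a pattern. If one point of $N(B)$ is free at $j$, then $N(B)$ is saturated at $j$.*

*Proof.* The set of points free at $j$ is $B$-invariant, so by Lemma 2 it suffices to show that it is closed. Suppose that free points $z^n$ converge to $z$, and let $\pi y=\pi z_j$. By openness there are $y_n\to y$ with $\pi y_n=\pi z^n_j$. Replace $z^n_j$ by $y_n$ and pass to the limit. ∎

**Lemma 4 (doubling).** *Let $B\le G^J$ be a pattern, let $j\in I\subset J$, and let $H\le B$ be a subgroup whose elements vanish outside $I$. Define the pattern*
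$$B'=\{(b|_I,\ (b+h)|_I):b\in B,\ h\in H\}\le G^{I\times\{0,1\}}.$$
*If $N(B')$ is saturated at $(j,0)$, then $N(B)$ is saturated at $j$.*

*Proof.* Let $r:N(B)\to M\subset X^I$ be the coordinate projection onto its image. Then
$$N(B')=\overline{\{(hm,m):m\in M,\ h\in H\}}.$$
By Lemma 1(a), choose $(m,w)\in N(B)\subset X^I\times X^{J\setminus I}$ such that $m$ is a lifting point of $r$. Let $m'$ be obtained from $m$ by moving coordinate $j$ within its $\pi$-fibre.

Since $(m,m)\in N(B')$, the hypothesis gives $(m',m)\in N(B')$. So there are $m_n\in M$ and $h_n\in H$ with $m_n\to m$ and $h_nm_n\to m'$. Lift $m_n$ to points $(m_n,w_n)\in N(B)$ converging to $(m,w)$. Since $h_n$ does not move $w_n$,
$$h_n(m_n,w_n)=(h_nm_n,w_n)\longrightarrow(m',w).$$
Thus $(m',w)\in N(B)$. So $(m,w)$ is free at $j$, and Lemma 3 applies. ∎

As in the Cauchy–Schwarz inequality, the coordinates that $H$ does not move are discarded and the others are duplicated. For example, when $G=\mathbb R$, two doublings turn a three-term progression into a square:
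$$(s,\ s+t,\ s+2t)\ \rightsquigarrow\ (s,\ s+2t;\ s+g,\ s+2t-g)\ \rightsquigarrow\ (s,\ s+g;\ s+g',\ s+g+g').$$
The first uses $H=\{(g,0,-g)\}$ and the second uses $H=\{(g',0,g',0)\}$. The general case is the same.

**Proposition 5.** *Let $B\le G^{\{0,\dots,d\}}$ be a pattern. For $1\le i\le d$ put $H_i=\{b\in B:b_i=0\}$ and $K_i=\{b_0:b\in H_i\}$. If $\mathbf Q(K_1,\dots,K_d)$ is saturated at $\mathbf 0$, then $N(B)$ is saturated at $0$.*

*Proof.* For $0\le k\le d$, let $J_k=(\{0\}\cup\{k+1,\dots,d\})\times\{0,1\}^k$. Let $B_k$ be the pattern consisting of the vectors
$$\bigl(b_i+\omega_1h^1_i+\dots+\omega_kh^k_i\bigr)_{(i,\omega)\in J_k},\qquad b\in B,\ h^l\in H_l.$$
Then $B_0=B$ and $N(B_d)=\mathbf Q(K_1,\dots,K_d)$.

For $k\ge1$, the vectors $(h_i)_{(i,\omega)\in J_{k-1}}$ with $h\in H_k$ form a subgroup $H\le B_{k-1}$. They vanish outside $I=\{(i,\omega)\in J_{k-1}:i\ne k\}$. With this choice of $H$ and $I$ we have $(B_{k-1})'=B_k$. By Lemma 4, saturation at the coordinate $(0,\mathbf 0)$ passes from $N(B_k)$ to $N(B_{k-1})$. Apply this for $k=d,\dots,1$. ∎

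## 4. Proof of Theorem A

We first express (1) in terms of cubes. Part (a) below is from [HKM], and part (b) is a weak form of a result of [SY]. We split a $(k+1)$-cube into two $k$-cubes according to the last digit of $\omega$.

**Lemma 6.**

(a) *For a transitive action and $k\ge1$, we have $(y,x)\in\mathbf{RP}^{[k]}$ if and only if $(y,a;x,a)\in\mathbf Q^{[k+1]}$ for some $a\in X^{V_k}$.*

(b) *For a minimal action and $d\ge1$, there is a dense $G_\delta$ set of points $x$ such that $(y,x)\in\mathbf{RP}^{[d-1]}$ implies $(y,x,\dots,x)\in\mathbf Q^{[d]}$.*

*Proof.* (a) The conditions (1) are open in $(x',y')$. By transitivity we may therefore require $x'=T^{g_{k+1}}y'$ for some $g_{k+1}\in G$. Then $(T^{\omega\cdot g}y')_\omega$ and $(T^{\omega\cdot g}x')_\omega$ are the two halves of a $(k+1)$-cube. Let $\delta\to0$ and take a convergent subsequence. Conversely, cubes approximating $(y,a;x,a)$ provide the data in (1).

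(b) For $d=1$ we have $\mathbf Q^{[1]}=X^2$. Otherwise let $k=d-1$, and take $x$ as in Lemma 1(b) for $F=F_k$. By (a), there is a cube $(y,a;x,a)\in\mathbf Q^{[d]}$. Its half $(x,a)$ lies in $\mathbf Q^{[k]}$, so $a\in\overline{F_kx^{V_k}}$. By Lemma 2 there are $f_n\in F_k$ with $f_na\to x^{V_k}$. The elements $(0,f_n;0,f_n)$ preserve $\mathbf Q^{[d]}$. Apply them to $(y,a;x,a)$ and pass to the limit. ∎

### Making the factor map open

We recall Veech's construction [V]. Let $\pi:X\to Y$ be any factor map of minimal systems. Let $Y^\circ$ be its set of lifting points, and put $X^\circ=\pi^{-1}Y^\circ$. Both are nonempty invariant $G_\delta$ sets, hence dense. Taking the closure in the Hausdorff metric, define
$$Y^*=\overline{\{\pi^{-1}y:y\in Y^\circ\}},\qquad X^*=\{(x,A):x\in A\in Y^*\}.$$
The group $G$ acts on both spaces, jointly continuously if it does so on $X$. Let $\sigma:X^*\to X$ and $\pi^*:X^*\to Y^*$ be the projections. Each $A\in Y^*$ lies in the fibre over a single point $\tau(A)$, and $\pi\sigma=\tau\pi^*$. The map $\pi^*$ is open by the definition of Hausdorff convergence.

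If $\tau(A)\in Y^\circ$, then $A$ is the whole fibre, by continuity of $\pi^{-1}$ at that point. Hence each point of $Y^\circ$ has a unique $\tau$-preimage, and each $x\in X^\circ$ has a unique $\sigma$-preimage
$$x^*=(x,\pi^{-1}\pi x).$$
The points $x^*$ are dense in $X^*$, because $\pi^*$ is open. A nonempty closed invariant subset of $X^*$ projects onto $X$, so it contains every $x^*$. Thus $X^*$ and $Y^*$ are minimal, and $\sigma,\tau$ are almost one-to-one. If $\pi$ is open, then $Y^\circ=Y$ and $\sigma,\tau$ are isomorphisms.

### Conclusion of the proof

We state the last step in a form that also serves in §5.

**Proposition 7.** *Let $X$ be minimal and $R_\pi\subset\mathbf{RP}^{[d-1]}$. Let $\phi_0=0,\phi_1,\dots,\phi_d:\Lambda\to G$ be homomorphisms, and put $K_{ij}=(\phi_j-\phi_i)(\Lambda)$. Assume that for each $j$,*
$$(y,x,\dots,x)\in\mathbf Q^{[d]}\ \Longrightarrow\ (y,x,\dots,x)\in\mathbf Q\bigl((K_{ij})_{i\ne j}\bigr).\tag{2}$$
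*Then the set*
$$N^*=\overline{\{(\xi,T^{\phi_1(t)}\xi,\dots,T^{\phi_d(t)}\xi):\xi\in X^*,\ t\in\Lambda\}}$$
*is $\pi^*$-saturated. So is $L_\xi=\overline{\{(T^{\phi_1(t)}\xi,\dots,T^{\phi_d(t)}\xi):t\in\Lambda\}}$, for all $\xi$ in a dense $G_\delta$ subset of $X^*$.*

*Proof.* Fix $j$. Let $\mathbf Q$ and $\mathbf Q^*$ denote the space $\mathbf Q((K_{ij})_{i\ne j})$ formed in $X$ and in $X^*$ respectively. By compactness, $\sigma$ maps $\mathbf Q^*$ onto $\mathbf Q$.

Choose $x\in X^\circ$ as in Lemma 6(b). The $\pi^*$-fibre of $x^*$ consists of the points $y^*$ with $\pi y=\pi x$. For each such $y$, Lemma 6(b) and (2) give $(y,x,\dots,x)\in\mathbf Q$. The only possible lift of this cube is $(y^*,x^*,\dots,x^*)$, which therefore lies in $\mathbf Q^*$. So the constant cube at $x^*$ is free at $\mathbf 0$. By Lemma 3, $\mathbf Q^*$ is saturated at $\mathbf 0$.

Now $N^*$ is the space $N(B)$, formed in $X^*$, for the pattern
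$$B=\{(g+\phi_i(t))_{0\le i\le d}:g\in G,\ t\in\Lambda\}.$$
This pattern satisfies $\{b_j:b\in B,\ b_i=0\}=K_{ij}$. Proposition 5, with $j$ in the role of $0$, shows that $N^*$ is saturated at $j$. As $j$ was arbitrary, $N^*$ is $\pi^*$-saturated.

Finally, Lemma 1(b) gives $L_\xi=\{w:(\xi,w)\in N^*\}$ for a dense $G_\delta$ set of $\xi$. These sets are $\pi^*$-saturated because $N^*$ is. ∎

**Proof of Theorem A.** Take $G=\Lambda=\mathbb R$, $\alpha_0=0$ and $\phi_i(t)=\alpha_it$. For $i\ne j$ we have $K_{ij}=(\alpha_j-\alpha_i)\mathbb R=\mathbb R$, so (2) is a tautology. Apply Proposition 7. ∎

## 5. Commuting actions

The next lemma is a shortened form of the exchange argument in [SX, Lemma 4.2 and Theorem 4.4]. It allows a different subgroup in each direction.

**Lemma 8.** *If each of $K_1,\dots,K_d\le G$ acts transitively, then $\mathbf Q(K_1,\dots,K_d)=\mathbf Q^{[d]}$.*

*Proof.* Consider a cube $(T^{\omega\cdot g}x)_\omega$ and an index $i$. With the $g_l$ for $l\ne i$ held fixed, the cube is a continuous function of the pair $(x,T^{g_i}x)$. Approximate this pair by $(x',T^hx')$ with $h\in K_i$. This gives an arbitrarily close cube in which $g_i$ is replaced by $h$ and the other $g_l$ are unchanged. Do this for $i=1,\dots,d$ in turn. ∎

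**Proof of Theorem B(1).** Let $G$ be the product of the two acting groups. By Lemma 8, the cube spaces of either group equal those of $G$, in every dimension. By Lemma 6(a), $\mathbf Q^{[d+1]}$ determines $\mathbf{RP}^{[d]}$. ∎

**Proof of Theorem C.** By Proposition 7 it suffices to check (2). In case (a), this is Lemma 8.

In case (b), let $K=\bigcap_{i\neq j}K_{ij}$, which has finite index. The translates of a $K$-minimal set form a finite partition of $X$ into clopen $K$-minimal sets. Given $(y,x,\dots,x)\in\mathbf Q^{[d]}$, let $W$ be the cell containing $x$, and let $G'\supset K$ be its stabilizer.

If a cube $(T^{\omega\cdot g}x')_\omega$ is close enough to $(y,x,\dots,x)$, then $T^{g_l}x'$ and $T^{g_l+g_i}x'$ lie in $W$ whenever $l\ne i$. Since $d\ge2$, it follows that every $g_i\in G'$, and then that $x'\in W$. So $(y,x,\dots,x)$ is a cube of the system $(W,G')$. Lemma 8, applied to that system, places it in $\mathbf Q(K,\dots,K)$. This proves (2). ∎

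Taking $G=\Lambda=\mathbb Z$ and $\phi_i(n)=in$ in case (b) recovers [GHSWY, Theorem A] and its refinement to $X_{d-1}$ in [YY].

**Proof of Theorem B(2).** For both maps, $N_1=X$ and $N_2=X^2$. Let $d\ge2$ and assume $N_d(S)=N_d(T)$. By part (1), $S$ and $T$ have the same cube space $\mathbf Q^{[d]}$. Apply the construction of §4 to $(X,T)$ and $\pi:X\to X_{d-1}$. Fix $x\in X^\circ$ and $n\in\mathbb Z$.

The point $(S^nx,\dots,S^{dn}x)$ lies in $N_d(T)$, which is the projection of $N_{d+1}(T)$ to the last $d$ coordinates. Hence, for some $y$,
$$z=(y,S^nx,\dots,S^{dn}x)\in N_{d+1}(T).$$
Write $|\omega|=\sum_i\omega_i$. The map $(w_0,\dots,w_d)\mapsto(w_{|\omega|})_\omega$ sends $N_{d+1}(T)$ into $\mathbf Q^{[d]}$, and $(S^{-|\omega|n})_\omega$ preserves $\mathbf Q^{[d]}$. Applying these two maps to $z$ gives $(y,x,\dots,x)\in\mathbf Q^{[d]}$. By Lemma 6(a), $\pi y=\pi x$. In particular $y\in X^\circ$.

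Lift $z$ to the set $N^*$ of Proposition 7 for $\phi_i(t)=it$, $t\in\mathbb Z$. Condition (2) for this family was checked in the proof of Theorem C(b). The first coordinate of the lift must be $y^*$, and by saturation we may replace it by $x^*$. Projecting back to $X$ gives
$$(x,S^nx,\dots,S^{dn}x)\in N_{d+1}(T).$$
Since $X^\circ$ is dense, $N_{d+1}(S)\subset N_{d+1}(T)$. The reverse inclusion follows by symmetry. ∎
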